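\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{lem}[dfe]{Lemma}
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ext}{\mathcal{S}^h}
\newcommand{\dom}{\operatorname{dom}}

\title{The number of variables of extensions and generalized Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extensions and generalized Johnson schemes over a commutative association scheme of class $d$ are known to be $P$- and $Q$-polynomial in $d$ and $d+1$ variables, respectively. We remove the dependence on $d$. If the base scheme is $\ell$-variate $P$-polynomial (or $Q$-polynomial), then its extension of length $h$ has the same property in $N<2^{h\ell}$ variables, and its generalized Johnson schemes of weight $h$ need at most one more than this bound. For $h\le4$, and for $\ell=1$, the best possible bounds are exactly $h^\ell+\ell-1$ and $h^\ell+\ell$. For all $h$ and $\ell$, some base schemes need at least that many variables. We also prove a converse, bounding the number of variables of the base scheme.
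\end{abstract}

\tableofcontents

\section{Introduction}

Bivariate polynomial association schemes were introduced by Bernard, Cramp\'e, Poulain d'Andecy, Vinet and Zaimi~\cite{bi}. Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ} extended the notion to any number of variables and any monomial order. As they observed, every commutative scheme of class $d$ is $d$-variate $P$- and $Q$-polynomial, so the quantity of interest is the least possible number of variables, the essential variate. We denote it by $\nu_P(\X)$ or $\nu_Q(\X)$. Throughout, $Z$ stands for either $P$ or $Q$.

The main families in \cite{BKZZ} are the extensions $\Ext(\X)$ and the generalized Johnson schemes $\J_{n,h}(\X)$, $1\le h<n$, over a base scheme $\X$ of class $d$. They satisfy
\begin{equation}\label{eq:old}
\nu_Z(\Ext(\X))\le d,\qquad \nu_Z(\J_{n,h}(\X))\le d+1 .
\end{equation}
The first inequality is proved in \cite{BKZZ}, and so is the second when $Z=P$ and $\X$ comes from a Gelfand pair. The $Q$-polynomial property of the nonbinary Johnson scheme was obtained in \cite{CVZZ,BKZZ2}. Recently Kurihara~\cite{K} established the second inequality in full.

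The bounds \eqref{eq:old} make no use of a polynomial structure of $\X$. Our three aims concern the relation between such a structure and those of $\Ext(\X)$ and $\J_{n,h}(\X)$. Put
\[
N(\ell,h):=\begin{cases}
h^\ell+\ell-1&\text{if $h\le 4$ or $\ell=1$,}\\[2pt]
\ell+\sum_{r=1}^{h-1}(2^{r\ell}-1)&\text{otherwise,}
\end{cases}
\]
so that $N(\ell,h)<2^{h\ell}$.

\begin{enumerate}
\item We show that, whatever its class, an $\ell$-variate $Z$-polynomial scheme $\X$ satisfies
\[
\nu_Z(\Ext(\X))\le N(\ell,h),\qquad \nu_Z(\J_{n,h}(\X))\le N(\ell,h)+1
\]
(Theorem~\ref{thm:upper}). For instance, the extensions of lengths $2$, $3$, $4$ of a bivariate scheme need at most $5$, $10$, $17$ variables.
\item We show that no bounds smaller than $h^\ell+\ell-1$ and $h^\ell+\ell$ are valid, for any $\ell$, $h$, $n$ and $Z$ (Theorem~\ref{thm:lower}). Thus (i) is best possible when $h\le4$ or $\ell=1$, and exponential growth in $\ell$ is unavoidable for every $h\ge2$. We do not determine the optimal value when $h\ge5$ and $\ell\ge2$.
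\item We show that $\nu_Z(\X)$ is at most $h$ times the essential variate of either $\Ext(\X)$ or $\J_{n,h}(\X)$ (Theorem~\ref{thm:converse}). Hence, for fixed $h$, if one of the three essential variates is bounded on a family of base schemes, then all three are.
\end{enumerate}

The algebra behind (i) is that of multisymmetric polynomials, whose generators were studied by Fleischmann~\cite{F}, Vaccarino~\cite{V} and Rydh~\cite{R}. A polynomial structure requires more than generators: their monomials must be triangular with respect to the given basis. For $\ell=1$ this follows from the classical leading term argument for symmetric polynomials. For $\ell,h\ge2$ that argument is unavailable, because the ring has no finite SAGBI basis for any monomial order (see Thi\'ery-Thomass\'e~\cite{TT}). We use cheapest decompositions of integer matrices instead.

Section~\ref{sec:2} expresses the essential variate through weighted word lengths and describes products in the two families. Section~\ref{sec:3} is purely combinatorial and constructs the matrix decompositions. The three theorems are proved in Section~\ref{sec:4}, and Section~\ref{sec:5} lists what remains open.

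\section{The essential variate of an association scheme}\label{sec:2}

\subsection{Multivariate polynomial association schemes}

All schemes are commutative and have at least two points; see \cite{BI} for background. We write $[n]=\{1,\dots,n\}$. In $\N^\ell$, the zero vector is $o$, the unit vectors are $\epsilon_1,\dots,\epsilon_\ell$, and $|u|$ is the sum of the entries of $u$.

Let $B_P(\X)$ index the adjacency matrices of $\X$ and let $B_Q(\X)$ index its primitive idempotents. In both sets the trivial index is $0$, and we call the elements \emph{labels}. Put
\[
a*b:=\{c\mid p^c_{ab}\ne0\}\ \text{ in }B_P(\X),\qquad
a*b:=\{c\mid q^c_{ab}\ne0\}\ \text{ in }B_Q(\X).
\]
These sets are nonempty. Since the structure constants are nonnegative, $*$ extends to an associative and commutative product of subsets. Let $V_a$ be the column space of the idempotent $E_a$. The column space of $E_a\circ E_b$ is spanned by the pointwise products $ff'$ with $f\in V_a$, $f'\in V_b$. So $q^c_{ab}\neq0$ if and only if one of these products has a nonzero component in $V_c$.

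We use the following criterion in place of the definition.

\begin{pro}[{\cite[Section 2.4]{BKZZ}}]\label{pro:crit}
A scheme $\X$ is $\ell$-variate $Z$-polynomial if and only if $B_Z(\X)$ can be identified with a set $\D\subset\N^\ell$, containing $\epsilon_1,\dots,\epsilon_\ell$ and closed under decreasing coordinates, so that $0=o$ and, for some monomial order $\le$,
\begin{equation}\label{eq:tri}
\gamma\in\beta*\alpha\ \Rightarrow\ \gamma\le\alpha+\beta,
\qquad
\alpha+\beta\in\D\ \Rightarrow\ \alpha+\beta\in\beta*\alpha
\end{equation}
for all $\alpha\in\D$ and $\beta\in\{\epsilon_1,\dots,\epsilon_\ell\}$.
\end{pro}

In this situation \eqref{eq:tri} holds for all $\alpha,\beta\in\D$, as noted in \cite{HK}. Indeed, let $\Pi$ be the product in which $\epsilon_k$ occurs $\beta_k$ times. By induction, $\beta$ is the largest element of $\Pi$, and \eqref{eq:tri} holds with $\Pi*\alpha$ in place of $\beta*\alpha$. This gives the first implication. For the second, $\alpha+\beta\in\beta'*\alpha$ for some $\beta'\in\Pi$, and the first implication forces $\beta'=\beta$.

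On any finite subset of $\N^\ell$, a monomial order coincides with the order of the values of an injective function $\alpha\mapsto w\cdot\alpha$ with $w\in\R_{>0}^\ell$ (see \cite[Chapter 1]{St}).

\subsection{Separating sets}

Let $B=B_Z(\X)$. Give each element of a set $G\subset B\setminus\{0\}$ a positive real weight. A \emph{word} is a finite multiset of elements of $G$, called its letters. It has a product, which is a subset of $B$, and a total weight. The \emph{length} $\|b\|$ is the least weight of a word whose product contains $b$. Clearly $\|c\|\le\|a\|+\|b\|$ for $c\in a*b$.

\begin{dfe}
The set $G$ is \emph{separating} if, for some weights, the lengths of the elements of $B$ are finite and pairwise distinct.
\end{dfe}

The next lemma is a weighted form of the description of multivariate $P$-polynomial schemes by $m$-distances, due to Bernard et al.~\cite{mDR}.

\begin{lem}\label{lem:sep}
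The least size of a separating set in $B_Z(\X)$ is $\nu_Z(\X)$.
\end{lem}

\begin{proof}
In the situation of Proposition~\ref{pro:crit}, let $w$ represent the order on $\D+\D$ and give $\epsilon_k$ the weight $w_k$. Then $\|\alpha\|=w\cdot\alpha$ by \eqref{eq:tri}, so $\{\epsilon_1,\dots,\epsilon_\ell\}$ is separating.

Conversely, let $\{g_1,\dots,g_r\}$ be a separating set of least size. Lengths depend continuously on the weights $w_1,\dots,w_r$, so we may take these linearly independent over $\Q$. We have $\|g_k\|=w_k$, since otherwise deleting $g_k$ would change no length. Identify $b\in B$ with the unique $\alpha\in\N^r$ such that $\|b\|=w\cdot\alpha$. Let $\D$ be the resulting set, and order $\N^r$ by $w\cdot\alpha$. The first half of \eqref{eq:tri} is the triangle inequality. Now let $\alpha\in\N^r$ and $\alpha+\epsilon_k\in\D$. A shortest word for $\alpha+\epsilon_k$ contains $g_k$. Hence $\alpha+\epsilon_k\in g_k*c$ for some $c$ in the product of the other letters, and $\|c\|=w\cdot\alpha$. Thus $\alpha=c\in\D$, which gives the remaining conditions of Proposition~\ref{pro:crit}.
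\end{proof}

\begin{lem}\label{lem:recog}
Let $\Phi\colon B\to\R$ be injective and positive on $G$, with $\Phi(0)=0$. Suppose that
\begin{enumerate}
\item $\Phi(c)\le\Phi(g)+\Phi(b)$ whenever $g\in G$ and $c\in g*b$;
\item for each $c\ne0$, equality holds in $(i)$ for some $g$ and $b$.
\end{enumerate}
Then $G$ is separating.
\end{lem}

\begin{proof}
Give $g$ the weight $\Phi(g)$. Then (i) gives $\Phi(c)\le\|c\|$, and (ii) gives the reverse inequality by induction on $\Phi(c)$.
\end{proof}

\subsection{Extensions and generalized Johnson schemes}\label{sec:families}

Let $X$ be the point set of $\X$, let $\mathcal R(x,y)\in B_P(\X)$ be the relation of a pair, and let $B=B_Z(\X)$. Write $S^hB$ for the set of multisets of $h$ elements of $B$, and $0$ for the multiset of zeros. For $\mu,\lambda\in S^hB$, let $\mu*\lambda$ consist of all $\{c_1,\dots,c_h\}$ such that
\begin{equation}\label{eq:listing}
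c_i\in a_i*b_i\quad(1\le i\le h)
\end{equation}
for some listings $\mu=\{a_1,\dots,a_h\}$ and $\lambda=\{b_1,\dots,b_h\}$. We speak of a \emph{cancellation} if $c_i=0$ and $a_i,b_i\ne0$ for some $i$.

The \emph{extension} $\Ext(\X)$ is the scheme on $X^h$ in which the relation of a pair is the multiset of its $h$ coordinate relations~\cite{Del}. Its adjacency matrices and primitive idempotents are symmetrized Kronecker products of those of $\X$. Hence $B_Z(\Ext(\X))=S^hB$ with the above product.

Let $1\le h<n$. The points of the \emph{generalized Johnson scheme} $\J=\J_{n,h}(\X)$ are the maps $\theta$ from $h$-subsets of $[n]$ to $X$. The relation of $(\theta,\theta')$ is $(\lambda,t)$, where $t=|\dom\theta\setminus\dom\theta'|$, and $\lambda$ consists of $t$ zeros and the relations $\mathcal R(\theta(p),\theta'(p))$ for $p\in\dom\theta\cap\dom\theta'$. This is a commutative scheme \cite{CST,K}. If $s(\lambda)$ is the number of nonzero entries of $\lambda$, its relations are indexed by
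\begin{equation}\label{eq:labels}
\{(\lambda,t)\mid \lambda\in S^hB,\ 0\le t\le\min\{h-s(\lambda),n-h\}\}
\end{equation}
with $B=B_P(\X)$.

\begin{lem}\label{lem:P}
The following hold in $B_P(\J)$.
\begin{enumerate}
\item If $(\lambda',t')\in(\mu,0)*(\lambda,t)$, then $t'=t$ and $\lambda'\in\mu'*\lambda$, where $\mu'$ arises from $\mu$ by replacing some entries by $0$. Also $(\mu,0)*(\lambda,0)=(\mu*\lambda)\times\{0\}$.
\item If $(\lambda',t')\in(0,1)*(\lambda,t)$, then either $t'\le t$, or $t'=t+1$ and $\lambda'$ arises from $\lambda$ by replacing an entry by $0$.
\item If $(\lambda,0)$ lies in a product having a factor with $t>0$, then there is a multiset $\rho$ such that this product contains $(\rho\cup\{b\},0)$ for every $b\in B_P(\X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Products are realized by walks $\theta_0,\theta_1,\dots,\theta_r$. In (i) we have $\dom\theta_0=\dom\theta_1$, and we compare values on $\dom\theta_0\cap\dom\theta_2$. In (ii), if $t'>t$, then $\dom\theta_0\cap\dom\theta_2$ is $\dom\theta_1\cap\dom\theta_2$ with one point removed, and $\theta_0=\theta_1$ on it.

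For (iii), let $j$ be the last step at which the domain changes, and take $p\in\dom\theta_j\setminus\dom\theta_{j-1}$. Then $p\in\dom\theta_r=\dom\theta_0$. Give $\theta_r(p)$ an arbitrary value, and choose $\theta_{r-1}(p),\dots,\theta_j(p)$ in turn so that the relations between consecutive values are unchanged. Every step keeps its label, while $\mathcal R(\theta_0(p),\theta_r(p))$ is arbitrary.
\end{proof}

The eigenspaces of $\J$ are determined in \cite{CST,K}. We rederive them in the form we need. Let $\kappa\colon[n]\to B_Q(\X)$ have support $S$ of size $s\le h$. The $h$-sets containing $S$ carry a Johnson scheme $J(n-s,h-s)$, with eigenspaces $U_t(S)$ for $0\le t\le\min\{h-s,n-h\}$. Here $U_0(S)+\dots+U_t(S)$ is the space of polynomials of degree at most $t$ in the indicator functions of the points of $[n]$. Let $W_{\kappa,t}$ be spanned by the functions
\begin{equation}\label{eq:F}
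F(\theta)=\xi(\dom\theta)\prod_{p\in S}f_p(\theta(p)),\qquad \xi\in U_t(S),\ f_p\in V_{\kappa(p)},
\end{equation}
where $\xi$ and $F$ are zero if $S\not\subset\dom\theta$. Decomposing the tensor product over each domain shows that the space of all functions is the direct sum of the $W_{\kappa,t}$.

Consider the generic element of the Bose-Mesner algebra, with $(\theta,\theta')$ entry $z^{|\dom\theta\setminus\dom\theta'|}\prod_p y_{\mathcal R(\theta(p),\theta'(p))}$, where $p$ runs over $\dom\theta\cap\dom\theta'$. Each $f_p$ has sum zero, so this matrix multiplies $F$ by
\[
\prod_{p\in S}\eta_{\kappa(p)}\cdot\sum_r \tau_r(t)\,(|X|z)^r\eta_0^{\,h-s-r}.
\]
Here $\eta_b$ is the eigenvalue of $\sum_iy_iA_i$ on $V_b$, and $\tau_r(t)$ is the eigenvalue of the distance-$r$ matrix on $U_t(S)$. The linear forms $\eta_b$ are independent. Hence this polynomial determines, and is determined by, $t$ and the multiset of nonzero values of $\kappa$. So $B_Q(\J)$ is \eqref{eq:labels} with $B=B_Q(\X)$. The eigenspace of $(\lambda,t)$ is the sum of the $W_{\kappa,t}$ for which $\kappa$ and $\lambda$ have the same nonzero entries.

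\begin{lem}\label{lem:Q}
The following hold in $B_Q(\J)$.
\begin{enumerate}
\item The set of first components of $(\mu,t)*(\lambda,t')$ is $\mu*\lambda$.
\item If $(\lambda',t')\in(\mu,0)*(\lambda,t)$ and $t'>t$, then $\lambda'$ arises in $\mu*\lambda$ with a cancellation. If $\lambda'$ arises without cancellation, then $(\lambda',0)\in(\mu,0)*(\lambda,0)$.
\item The set $(0,1)*(\lambda,t)$ consists of labels $(\lambda,t')$ with $t'\le t+1$. It contains $(\lambda,t+1)$ whenever this is a label.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply two functions \eqref{eq:F} belonging to $\kappa$ and $\kappa'$, with supports $S$ and $S'$. The product is zero unless $|S\cup S'|\le h$. It is a sum of components indexed by the maps $\kappa''$ with $\kappa''(p)\in\kappa(p)*\kappa'(p)$ for all $p$. Each component has the form \eqref{eq:F} with $\xi\xi'$ in place of $\xi$. By transitivity, $\xi$ and $\xi'$ can be chosen nonzero at a given $h$-set containing $S\cup S'$. So any prescribed component is nonzero for suitable factors, which proves (i).

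Without cancellation, $\kappa''$ has support $S\cup S'$. If $\xi\in U_0(S)$, then $\xi$ is constant on the $h$-sets containing this support, so the degree of $\xi\xi'$ there is at most that of $\xi'$. This proves (ii). Finally, $U_1(\emptyset)$ and the constants span the polynomials of degree at most one, which gives (iii).
\end{proof}

\section{Laminar systems of matrices}\label{sec:3}

\subsection{Definition of laminar systems}

Let $\mathcal M$ be the set of $h\times\ell$ matrices over $\N$. A \emph{shape} is a triple $(s,a,b)$ with $1\le s\le h$ and $a,b\in\N^\ell$. A \emph{block} of this shape is given by an $s$-subset $S\subset[h]$, its \emph{base}. It stands for the matrix whose rows are $a$ on $S$ and $b$ elsewhere, and we require this matrix to be nonzero. For $b=o$ we denote the matrix by $\langle S,a\rangle$.

Fix a finite set of shapes such that every matrix in $\mathcal M$ is a sum of blocks. Give each shape a \emph{cost} in some $\R^r$, ordered lexicographically. A decomposition of a matrix into blocks is \emph{optimal} if it has the least total cost. Any part of an optimal decomposition is again optimal.

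\begin{dfe}
The shapes and their costs form a \emph{laminar system} if the following holds for any two shapes, equal or not. Among the optimal decompositions consisting of two blocks of these shapes, either all have nested bases or all have disjoint bases.
\end{dfe}

Here two sets are nested if one contains the other.

\begin{lem}\label{lem:phi}
Given a laminar system and a finite set $\mathcal F\subset\mathcal M$, there is a function $\phi\colon\mathcal M\to\R$, invariant under row permutations and vanishing at the zero matrix, such that
\begin{enumerate}
\item $\phi(M+M')\le\phi(M)+\phi(M')$;
\item each nonzero $M$ equals $g+M'$ with $g$ a block, $M'\in\mathcal M$ and $\phi(M)=\phi(g)+\phi(M')$;
\item matrices in $\mathcal F$ with the same value of $\phi$ differ by a row permutation.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each cost $(\omega_1,\dots,\omega_r)$ by the real weight $\sum_i\delta^i\omega_i$, and perturb these weights to make them linearly independent over $\Q$. The matrices in $\mathcal F$ have finitely many decompositions. So if $\delta>0$ and the perturbation are small enough, their decompositions of least weight are optimal. Let $\phi(M)$ be the least weight of a decomposition of $M$. Only (iii) needs proof.

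If $\phi(M)=\phi(M')$, then the decompositions of least weight of $M$ and $M'$ use each shape equally often. Match their blocks by shape, and call the bases $S_i$ and $S'_i$. The pairs $S_i,S_j$ and $S'_i,S'_j$ are both nested or both disjoint. For a nonempty index set $J$, the size of $\bigcap_{i\in J}S_i$ is $0$ if two of these sets are disjoint, and $\min_{i\in J}|S_i|$ otherwise. Hence it equals the size of $\bigcap_{i\in J}S'_i$. By inclusion-exclusion, some permutation of $[h]$ carries every $S_i$ to $S'_i$, and thus $M$ to $M'$.
\end{proof}

\begin{pro}\label{pro:lam}
For all $\ell,h\ge1$ there is a laminar system with $N(\ell,h)$ shapes.
\end{pro}

For $\ell=1$, take the $h$ shapes $(s,1,0)$ with costs $-s^2$. Two bases that are not nested can be replaced by their union and intersection at a lower cost. For $h\le2$ the two expressions defining $N(\ell,h)$ agree. So the next two subsections complete the proof.

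\subsection{A construction for every length}

We construct a laminar system with $\ell+\sum_{r=1}^{h-1}(2^{r\ell}-1)$ shapes. For $u\in\N^\ell$ put $m(u)=\max_ku_k$. For $j\ge0$, a \emph{$j$-cone} is a set
\[
\{u\in\N^\ell\mid a_ku_p\le2^ju_k\le(a_k+1)u_p\ \text{ for all }k\ne p\},
\]
where $p\in[\ell]$ and the $a_k$ are integers with $0\le a_k<2^j$. On this cone $m(u)=u_p$. The $j$-cones cover $\N^\ell$. Define $K_{-1}(u)=(0,0,0)$ and
\[
K_j(u):=\Bigl(m(u),\ \sum_{k=1}^\ell\sum_{a=0}^{2^j}\bigl|2^ju_k-a\,m(u)\bigr|,\ \chi_j(u)\Bigr),
\]
where $\chi_j(u)=1$ if $0<m(u)<2^j$ and $\chi_j(u)=0$ otherwise. Call $u$ and $v$ \emph{$j$-compatible} if $K_j(u+v)=K_j(u)+K_j(v)$.

\begin{lem}\label{lem:cone}
Let $j\ge0$ and let $u,v\in\N^\ell$ be nonzero.
\begin{enumerate}
\item We have $K_j(u+v)\le K_j(u)+K_j(v)$ lexicographically. Equality holds if and only if $u,v$ lie in a common $j$-cone and $m(u),m(v)\ge2^j$. In particular, $j$-compatible vectors are $(j-1)$-compatible.
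\item If $m(u)\ge2^{j+1}$, then $u$ is a sum of two nonzero $j$-compatible vectors.
\item If $u,v$ are $j$-compatible, then there is a nonzero $z\in\N^\ell$ such that $u-z$ and $v-z$ lie in $\N^\ell$ and are $(j-1)$-compatible with $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first component is subadditive, with equality exactly when $u$ and $v$ attain their maxima at a common index $p$. In that case the triangle inequality applies to the second component. Equality there means that no integer lies strictly between $2^ju_k/u_p$ and $2^jv_k/v_p$ for any $k$, that is, $u$ and $v$ lie in a common $j$-cone. Finally $\chi_j(u+v)\le\chi_j(u)+\chi_j(v)$, with equality exactly when $\chi_j(u)=\chi_j(v)=0$.

(ii) Let $u$ lie in the cone given by $p$ and $(a_k)$. Put $x=u_p/2^j\ge2$ and $\delta_k=u_k-a_kx\in[0,x]$. Let $z_p=2^j$. For $k\ne p$ let $z_k=a_k$ if $\delta_k<1$, and $z_k=a_k+1$ otherwise. Then
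\[
(u_k-z_k)-a_k(x-1)=\delta_k-(z_k-a_k)\in[0,x-1].
\]
So $z$ and $u-z$ lie in the same cone and have maxima at least $2^j$.

(iii) Let the common cone be given by $p$ and $(a_k)$. For $j=0$ take $z=\epsilon_p$. For $j\ge1$ put $z_p=2^{j-1}$ and $z_k=\lceil a_k/2\rceil$. Then $z$ lies in the $(j-1)$-cone $C$ given by $p$ and $(\lfloor a_k/2\rfloor)$. Put $x=u_p/2^{j-1}\ge2$. The number
\[
(u_k-z_k)-z_k(x-1)=u_k-z_kx
\]
lies in $[0,x/2]$ if $a_k$ is even, and in $[-x/2,0]$ if $a_k$ is odd. Since $x/2\le x-1$, we get $u-z\in C$. Also $m(u-z)\ge2^{j-1}$, so (i) applies. The same argument applies to $v$.
\end{proof}

As shapes take $(h,\epsilon_k,o)$ for $k\in[\ell]$, and $(s,u,o)$ for $1\le s<h$ and $0<m(u)<2^{h-s}$. Their number is as claimed. For every $S\subset[h]$ and $u\in\N^\ell$, whether or not $\langle S,u\rangle$ is a block, define the cost $(\omega_h,\omega_{h-1},\dots,\omega_1)$ by
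\[
\omega_t\langle S,u\rangle:=\bigl(|S|\,K_{h-1-t}(u),\ -\delta_{|S|,t}\,|u|\bigr)\in\R^4 .
\]
Any $\langle S,u\rangle$ can be split into blocks with base $S$ without changing the total of $\omega_t$ for any $t\ge|S|$. This follows from Lemma~\ref{lem:cone} (i) and (ii) if $|S|<h$, and is clear if $|S|=h$. We apply this splitting to the terms below and omit zero terms.

Consider blocks $\langle S,u\rangle$ and $\langle T,v\rangle$ with $|S|\le|T|=t$. If $t=h$, their bases are nested. Otherwise put $j=h-1-t\ge0$.

Suppose that $u,v$ are not $j$-compatible and $S\cap T\ne\emptyset$. Replace the two blocks by
\[
\langle S\cap T,u+v\rangle+\langle S\setminus T,u\rangle+\langle T\setminus S,v\rangle .
\]
All bases have size at most $t$. By Lemma~\ref{lem:cone} (i), none of $\omega_h,\dots,\omega_{t+1}$ increases, and $\omega_t$ decreases. So optimal pairs of these shapes have disjoint bases.

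Suppose that $u,v$ are $j$-compatible and $i\in S\setminus T$. With $z$ as in Lemma~\ref{lem:cone} (iii), replace the two blocks by
\[
\langle T\cup\{i\},z\rangle+\langle T,v-z\rangle+\langle\{i\},u-z\rangle+\langle S\setminus\{i\},u\rangle .
\]
This leaves $\omega_h,\dots,\omega_{t+2}$ and the first three components of $\omega_{t+1}$ unchanged. The last component of $\omega_{t+1}$ drops from $0$ to $-|z|$. So optimal pairs of these shapes have nested bases, and the system is laminar.

\subsection{An optimal construction for lengths three and four}

Let $I=\{0,1,2\}$ if $h=3$, and $I=\{-1,0,1,2\}$ if $h=4$. Write an integer vector as $u=u^+-u^-$ with $u^\pm\in\N^\ell$ of disjoint supports. We use three kinds of blocks:
\begin{itemize}
\item \emph{full} blocks $\langle[h],\epsilon_k\rangle$, for $k\in[\ell]$;
\item \emph{double} blocks $\langle S,v\rangle$, for $|S|=2$ and $o\ne v\in\{0,1\}^\ell$;
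\item \emph{single} blocks $[i,u]$ of shape $(1,u^+,u^-)$ and base $\{i\}$, for $u\in I^\ell\setminus\{0,2\}^\ell$.
\end{itemize}
There are $\ell+(2^\ell-1)+(h^\ell-2^\ell)=h^\ell+\ell-1$ shapes, and the matrix units $[i,\epsilon_k]$ are blocks. Put
\[
m(u)=\max_ku_k^+,\qquad e(u)=\max_ku_k^-,\qquad f(u)=\frac1{m(u)}\sum_k(u_k^+)^2,
\]
with $f(u)=0$ if $m(u)=0$. The costs $(\omega_1,\dots,\omega_7)$ are as follows:
\[
\begin{array}{c|ccccccc}
&\omega_1&\omega_2&\omega_3&\omega_4&\omega_5&\omega_6&\omega_7\\\hline
\text{full}&-1&0&0&0&0&0&0\\
\text{double}&0&0&2&0&-1&0&0\\
{[i,u]}&0&-|u^-|&m(u)+e(u)&e(u)\delta_{m(u),0}&0&f(u)&-e(u)m(u)
\end{array}
\]
For $v\in\{0,1\}^\ell$, let $[i,2v]$ mean two copies of $[i,v]$, and let $[i,o]$ mean no block. The last row of the table remains valid for these. Below, a replacement \emph{lowers} $\omega_r$ if it decreases $\omega_r$ and preserves $\omega_1,\dots,\omega_{r-1}$.

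The base of a full block contains every base. So we need only consider pairs of single and double blocks.

\medskip\noindent
(1) \emph{The blocks are $[i,u]$ and either $[j,v]$ or $\langle S,v\rangle$, where $u_k=-1$ and $v_k\ne0$ for some $k$.}
If column $k$ of the sum has no zero entry, then a decomposition into a full block and matrix units lowers $\omega_1$. Hence, in an optimal pair, the bases are equal if $v_k=-1$ and disjoint if $v_k>0$.

In the remaining cases we assume that (1) does not apply to the pair in either order.

\medskip\noindent
(2) \emph{The blocks are $\langle S,v\rangle$ and either $[i,u]$ or $\langle T,u\rangle$, where $u_k,v_k>0$ for some $k$.}
If the bases are not nested, then column $k$ of the sum has at least three positive entries. If it has no zero entry, we lower $\omega_1$ as before. Otherwise $h=4$ and the column has one zero, say in row $r$. Then a decomposition into $[r,-\epsilon_k]$, matrix units, and $[i,-u^-]$ if a single block is present, lowers $\omega_2$. So optimal pairs have nested bases.

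\medskip\noindent
(3) \emph{The blocks are as in $(2)$, but $u$ and $v$ have disjoint supports.}
For two double blocks with $S\cap T\ne\emptyset$, use each nonzero row of the sum as a single block. This lowers $\omega_3$ from $4$ to $|S\cup T|\le3$. For $[i,u]$ and $S=\{i,j\}$, use $[i,u+v]+[j,v]$. This lowers $\omega_3$ if $m(u)>0$, and $\omega_4$ if $m(u)=0$. So optimal pairs have disjoint bases.

\medskip\noindent
(4) \emph{Both blocks are single, with vectors $u$ and $v$.}
Here each of $u,v$ vanishes wherever the other is negative. We assume that $[i,u]+[i,v]$ is optimal and show that $[i,u]+[j,v]$ is not optimal for $j\ne i$.

The matrix $[i,u]+[i,v]$ is the sum of $[i,-u^--v^-]$ and $m(u+v)$ blocks $[i,z]$ with $z\in\{0,1\}^\ell$. Comparing $\omega_3$ gives
\[
e(u)+e(v)\le1,\qquad m(u+v)=m(u)+m(v).
\]
By symmetry let $e(v)=0$, so that $m(v)\ge1$. We claim that
\begin{equation}\label{eq:claim1}
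e(u)=1\ \Longrightarrow\ m(u)=2 .
\end{equation}
Let $e(u)=1$. If $m(u)=0$, then $[i,u+v]$ lowers $\omega_4$. If $m(u)=m(v)=1$, then $f(u+v)\le f(u)+f(v)$, so $[i,u+v]$ lowers $\omega_6$ or $\omega_7$. If $m(u)=1$ and $m(v)=2$, then $[i,u^+]+[i,v-u^-]$ lowers $\omega_7$. This proves \eqref{eq:claim1}.

It follows that $m(u)\ge1$, and some index $p$ has $u_p=m(u)$ and $v_p=m(v)$. Next we claim that
\begin{equation}\label{eq:claim2}
u_k=m(u)\ \text{ or }\ v_k=m(v)\ \Longrightarrow\ u_k>0\ \text{ and }\ v_k>0 .
\end{equation}
Otherwise $(u_k,v_k)$ is $(m(u),0)$ or $(0,m(v))$ for some $k\ne p$. If $m(u)=m(v)=1$, then $[i,u+v]$ lowers $\omega_6$. If not, move one unit in coordinate $k$ from the positive entry to the zero entry. The maxima are still attained at $p$, so $\omega_1,\dots,\omega_5$ are preserved, while $\omega_6$ changes by $1/m(u)+1/m(v)-2<0$. This proves \eqref{eq:claim2}.

Let $z$ be the indicator vector of $\{k\mid u_k>0,\ v_k>0\}$. For $j\ne i$ we have
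\[
[i,u]+[j,v]=\langle\{i,j\},z\rangle+[i,u-z]+[j,v-z].
\]
By \eqref{eq:claim2}, $m(u-z)=m(u)-1$ and $m(v-z)=m(v)-1$. So $\omega_1,\omega_2,\omega_3$ are preserved. By \eqref{eq:claim1}, $\omega_4=0$ on both sides. Hence the right-hand side lowers $\omega_5$.

\medskip
The system is therefore laminar, and Proposition~\ref{pro:lam} is proved.

\section{Polynomial structures of extensions and generalized Johnson schemes}\label{sec:4}

\subsection{Upper bounds}

\begin{theo}\label{thm:upper}
Let $Z\in\{P,Q\}$, let $\X$ be an $\ell$-variate $Z$-polynomial association scheme, and let $1\le h<n$. Then
\[
\nu_Z(\Ext(\X))\le N(\ell,h),\qquad \nu_Z(\J_{n,h}(\X))\le N(\ell,h)+1 .
\]
\end{theo}

\begin{proof}
Identify $B=B_Z(\X)$ with $\D\subset\N^\ell$, and let $w$ represent the monomial order on $\D+\D$. Then $S^hB$ is the set of matrices in $\mathcal F=\D^h$ up to row permutations. Take a laminar system from Proposition~\ref{pro:lam} and $\phi$ from Lemma~\ref{lem:phi}. Let $G\subset S^hB$ consist of the classes of the blocks lying in $\mathcal F$, so that $|G|\le N(\ell,h)$. Put
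\[
W(\lambda)=\sum_{b\in\lambda}w\cdot b,\qquad \Phi=W+\varepsilon\phi .
\]
Suppose that $\lambda'\in\mu*\lambda$ as in \eqref{eq:listing}. By \eqref{eq:tri}, either $c_i=a_i+b_i$ for all $i$, or $W(\lambda')<W(\mu)+W(\lambda)$. A cancellation falls under the second alternative. So for small $\varepsilon>0$, Lemma~\ref{lem:phi} gives the following.
\begin{enumerate}[label=(\alph*)]
\item $\Phi$ is injective, $\Phi(0)=0$, and $\Phi$ decreases when a nonzero entry is replaced by $0$.
\item If $\lambda'\in\mu*\lambda$, then $\Phi(\lambda')\le\Phi(\mu)+\Phi(\lambda)$. The inequality is strict if there is a cancellation.
\item Every $\lambda'\ne0$ is a sum of matrices $\mu+\lambda$ with $\mu\in G$ and $\Phi(\lambda')=\Phi(\mu)+\Phi(\lambda)$. Here $\lambda'\in\mu*\lambda$ without cancellation.
\end{enumerate}
In (c) we used that $\D$ is closed under decreasing coordinates, together with the second half of \eqref{eq:tri}. Lemmas~\ref{lem:recog} and~\ref{lem:sep} now give the first inequality.

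For $\J_{n,h}(\X)$ we apply the same lemmas to
\[
G'=(G\times\{0\})\cup\{(0,1)\},\qquad \Psi(\lambda,t)=\Phi(\lambda)+Ct .
\]

If $Z=P$, take $C>\max\Phi$. Then $\Psi$ is injective, and condition (i) of Lemma~\ref{lem:recog} follows from Lemma~\ref{lem:P} (i), (ii) and from (a), (b). For condition (ii), let $(\lambda',t)$ be a nonzero label. If $\lambda'=0$, it lies in $(0,1)*(0,t-1)$. Otherwise write $\lambda'=\mu+\lambda$ as in (c). Both summands vanish on the zero rows of $\lambda'$, of which there are at least $t$. Hence $(\lambda',t)\in(\mu,0)*(\lambda,t)$.

If $Z=Q$, take $C>0$ so small that $Ch$ is less than every gap between values of $\Phi$ and every nonzero gap in (b). Then $\Psi$ is injective, and condition (i) follows from Lemma~\ref{lem:Q} and (b). Condition (ii) follows from Lemma~\ref{lem:Q} (iii) when $t>0$, and from Lemma~\ref{lem:Q} (ii) and (c) when $t=0$.
\end{proof}

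\subsection{Lower bounds}

Fix $k\ge3$ and put $A=(\Z/kh\Z)^\ell$. Let $\A$ be the group association scheme of $A$. Both $B_P(\A)$ and $B_Q(\A)$ can be identified with $A$, with $a*b=\{a+b\}$.

We also use $\A'=\J_{2,1}(\A)$, whose point set is $\{1,2\}\times A$. Each nontrivial character $\chi$ gives the eigenspace of functions $(i,x)\mapsto\xi(i)\chi(x)$. The other two eigenspaces are spanned by $1$ and by $(i,x)\mapsto(-1)^i$. Labeling the last one by $\bar0$, we have $B_Q(\A')=A\cup\{\bar0\}$. For nonzero $a,b\in A$,
\[
a*b=\{a+b\}\ \ (b\ne-a),\quad a*(-a)=\{0,\bar0\},\quad a*\bar0=\{a\},\quad\bar0*\bar0=\{0\}.
\]

The standard generators of $A$, with weights independent over $\Q$, are separating in $A$ and in $A\cup\{\bar0\}$. In the latter, the length of $\bar0$ is $kh$ times the least weight. As $A$ has no smaller generating set,
\[
\nu_P(\A)=\nu_Q(\A)=\nu_Q(\A')=\ell .
\]

\begin{theo}\label{thm:lower}
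Let $\ell\ge1$ and $1\le h<n$. Then $\nu_Z(\Ext(\A))\ge h^\ell+\ell-1$ for $Z\in\{P,Q\}$, and
\[
\nu_P(\J_{n,h}(\A))\ge h^\ell+\ell,\qquad \nu_Q(\J_{n,h}(\A'))\ge h^\ell+\ell .
\]
In particular, if $h\le4$ or $\ell=1$, these are equalities and all the bounds of Theorem~\ref{thm:upper} are attained.
\end{theo}

\begin{proof}
Let $B'$ be the set of labels of the scheme in question, and fix a separating set $G$ with its weights. Define a subset $B_0\subset B'$ closed under $*$ and a surjection $\pi\colon B_0\to S^hA$ as follows.
\begin{enumerate}[label=(\Roman*)]
\item For $\Ext(\A)$, let $B_0=B'$ and let $\pi$ be the identity.
\item For $B_P(\J_{n,h}(\A))$, let $B_0$ be the set of labels $(\lambda,0)$ and let $\pi(\lambda,0)=\lambda$.
\item For $B_Q(\J_{n,h}(\A'))$, let $B_0=B'$ and let $\pi(\lambda,t)$ be $\lambda$ with every $\bar0$ replaced by $0$.
\end{enumerate}
By Lemmas~\ref{lem:P} (i) and~\ref{lem:Q} (i), $\pi(b*b')=\pi(b)*\pi(b')$. Let $\sigma(b)\in A$ be the sum of the entries of $\pi(b)$. Then $\sigma$ is additive on products. Call $b$ \emph{constant} if all entries of $\pi(b)$ are equal. For $a\in A$, let $c_a$ be the shortest element of $B_0$ with $\sigma(c_a)=a$, and fix a shortest word for it.

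Call $a$ \emph{exceptional} if this word has a letter outside $B_0$. This can happen only in case (II). By Lemma~\ref{lem:P} (iii), the product of the word then contains elements of $B_0$ with every value of $\sigma$. So $c_a$ is the longest of all the $c_{a'}$, and at most one $a$ is exceptional.

Let $a$ not be exceptional. We claim that its word has at most one nonconstant letter. Suppose that $g,g'$ are two such letters. List $\pi(g)=\{x_1,\dots,x_h\}$ and $\pi(g')=\{y_1,\dots,y_h\}$ with $x_1\ne x_2$ and $y_1\ne y_2$. Since
\[
\{x_1+y_1,x_2+y_2\}\ne\{x_1+y_2,x_2+y_1\},
\]
the set $g*g'$ has at least two elements. Their lengths differ, so one has length less than the total weight of $g$ and $g'$. Multiplying it by the other letters gives an element with sum $a$ that is shorter than $c_a$. This proves the claim.

Let $r$ be the number of constant $g\in G\cap B_0$ with $\pi(g)\ne0$, and let $H\le hA$ be generated by their sums. Let $r'$ be the number of nonconstant elements of $G\cap B_0$. By the claim, $r'+1$ cosets of $H$ cover all but at most one element of $A$. If $H=0$, then
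\[
r'\ge(3h)^\ell-2\ge h^\ell+\ell-1 .
\]
If $H\ne0$, then these cosets cover $A$. As $hA\cong(\Z/k\Z)^\ell$, we obtain
\[
r'+1\ge|A/H|\ge h^\ell k^{\ell-\min\{r,\ell\}}\ge h^\ell+\ell-r .
\]
In either case, at least $h^\ell+\ell-1$ elements $g\in G\cap B_0$ have $\pi(g)\ne0$. This settles (I). It also settles (II), where $G$ must contain an element outside $B_0$.

In case (III) it remains to find $g\in G$ with $\pi(g)=0$. Let $c$ be the shortest nonzero label with $\pi(c)=0$. Write $c\in g*b$, where $g$ is a letter of a shortest word for $c$ and $b$ lies in the product of the other letters. No element of $g*b$ is longer than $c$. So $c$ is the only nonzero element of $g*b$ that $\pi$ sends to $0$.

Suppose that $\pi(g)\ne0$. As in the proof of Lemma~\ref{lem:Q}, choose $\kappa,\kappa'$ for $g,b$ that give rise to $c$. At some point $p$ we have $\kappa(p)*\kappa'(p)=\{0,\bar0\}$. Consider two components $\kappa''$ that agree away from $p$ and take the values $0$ and $\bar0$ at $p$. Each is a nonzero function for suitable factors. Neither function is constant, because it vanishes when $p\notin\dom\theta$. So each yields a nonzero label in $g*b$ that $\pi$ sends to $0$. These two labels have different first components, a contradiction.
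\end{proof}

\begin{Rem}\label{rem:exp}
Let $A$ be any nontrivial finite abelian group of exponent dividing $h$. In case (I) of the proof, $H=0$ and nothing is exceptional. So $\nu_Z(\Ext(\A))\ge|A|-1=d$, and the first bound in \eqref{eq:old} is exact for these schemes.
\end{Rem}

\subsection{From the large scheme back to the base}

\begin{theo}\label{thm:converse}
Let $\X$ be a commutative association scheme, let $Z\in\{P,Q\}$, and let $1\le h<n$. Then
\[
\nu_Z(\X)\le h\,\nu_Z(\Ext(\X)),\qquad \nu_Z(\X)\le h\,\nu_Z(\J_{n,h}(\X)).
\]
\end{theo}

\begin{proof}
Put $B=B_Z(\X)$, and let $G$ be a separating set for the large scheme. Let $B_0$ be the set of all its labels, except that in $B_P(\J_{n,h}(\X))$ we take only those with $t=0$. Let $\pi\colon B_0\to S^hB$ send a label to its multiset. Again $\pi(b*b')=\pi(b)*\pi(b')$. For $b\in B$ define
\[
\psi(b)=\min\{\|c\|\mid c\in B_0,\ b\in\pi(c)\}.
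\]
Let $G_0$ consist of the nonzero entries of the multisets $\pi(g)$ with $g\in G\cap B_0$. Give each entry the least weight of such a $g$ containing it.

A word $U$ in $G_0$ lifts to a word in $G\cap B_0$ of the same weight. For each $b$ in the product of $U$, the product of the lift contains a label with multiset $\rho\cup\{b\}$, where $\rho$ does not depend on $b$. These labels have distinct lengths. Hence $\psi(b)$ is at most the weight of $U$, with equality for at most one such $b$.

Conversely, take a shortest word for the label attaining $\psi(b)$. If its letters lie in $B_0$, then following the entry $b$ through the product gives a word in $G_0$ for $b$ of weight at most $\psi(b)$. If not, then $\psi(b)=L:=\max\psi$ by Lemma~\ref{lem:P} (iii). All $b$ with $\psi(b)=L$ are entries of one label, so there are at most $h$ of them. When $G\not\subset B_0$, add them to $G_0$ with weight $L$.

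In every case we obtain at most $h|G|$ weighted elements of $B$, with length function $\psi$, such that no word is a shortest word for two different elements. Perturb the weights slightly to make them independent over $\Q$. This creates no new shortest words, and distinct words now have distinct weights. So the set is separating, and Lemma~\ref{lem:sep} applies.
\end{proof}

\section{Further comments}\label{sec:5}

(i) For $h\ge5$ and $\ell\ge2$, the optimal bound for extensions lies between $h^\ell+\ell-1$ and $N(\ell,h)$. We do not know whether it is polynomial in $h$, even for $\ell=2$.

\bigskip\noindent
(ii) The blocks $\langle S,u\rangle$ with $|S|=s$ correspond to the multisymmetric polynomial $e_s(x^u)$, the kind of generator used in \cite{V,R}. Rydh's minimal generators have pairwise distinct nonzero multidegrees, each lying in $\{0,\dots,h-1\}^\ell$ or equal to some $h\epsilon_k$. So there are at most $h^\ell+\ell-1$ of them over any coefficient ring, and counting generators of that algebra cannot improve Theorem~\ref{thm:lower}.

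\bigskip\noindent
(iii) The extremal base schemes in Theorem~\ref{thm:lower} are not symmetric. Remark~\ref{rem:exp} with $A=(\Z/2\Z)^\ell$ shows that, for extensions of length two of symmetric schemes, the optimal bound lies between $2^\ell-1$ and $2^\ell+\ell-1$. We have not determined the optimal bounds for symmetric base schemes.

\end{document}
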